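\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\xc}{\mathrm{xc}}
\newcommand{\sxc}{\mathrm{xc}_{\mathrm{psd}}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\runin}[1]{\medskip\noindent{\it #1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Tight bounds on the extension complexity of scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tiwary, Verdugo and Wiese proved that the assignment polytope of makespan minimization on identical machines can have extension complexity $2^{\Omega(n/\log n)}$. We determine the exponent over the whole range of parameters. For $n$ jobs, $m\ge2$ machines and optimal makespan at most $T\ge2$, the worst case is $2^{\Theta(\min\{n,\,m\log T\})}$ up to a factor $m$, for linear and for semidefinite formulations. If the makespan may be exceeded by a factor $1+\epsilon<3/2$, the exponent becomes $\Theta(\min\{n,m\log(1/\epsilon)\})$. For integral formulations that contain all optimal schedules and some $\alpha$-approximate ones, we find a sharp threshold. When the optimum is a fixed $T$, polynomial size suffices for $\alpha\ge\alpha_T=\frac1T\sum_{i=1}^T\lfloor T/i\rfloor$, and size $2^{\Omega(n)}$ is necessary for every smaller $\alpha$. Since $\alpha_T=\ln T+O(1)$, no constant factor can be achieved in subexponential size. Previously only factors below $3/2$ were excluded.
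\end{abstract}

\section{Introduction}

An extended formulation describes a polyhedron $P$ as an affine image of another polyhedron, which may have far fewer facets. The least number of inequalities in such a description is the \emph{extension complexity} $\xc(P)$. The \emph{semidefinite extension complexity} $\sxc(P)\le\xc(P)$ is the least $r$ such that $P$ is an affine image of an affine section of the cone of positive semidefinite (PSD) $r\times r$ matrices. Neither quantity increases when we pass to a face or to an affine image.

We study these quantities for $P||C_{\max}$. An instance $(J,M)$ has $n$ jobs with positive integer processing times $p_j$, and $m$ identical machines. A schedule assigns each job to a machine, and its makespan is the largest total processing time on one machine. We write $\opt$ for the minimum makespan.

\subsection{Our Contribution}

Let $P(J,M)$ be the convex hull of the integral solutions $(x,\tau)$ of
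\begin{equation}\label{eq:lp}
\sum_{i\in M}x_{ij}=1\quad(j\in J),\qquad \sum_{j\in J}p_jx_{ij}\le\tau\quad(i\in M),\qquad x\ge0 .
\end{equation}
Let $Q_\alpha=Q_\alpha(J,M)$ be the convex hull of the schedules $x$ of makespan at most $\alpha\cdot\opt$. Thus $Q_1$ is the face $\tau=\opt$ of $P(J,M)$. An \emph{$\alpha$-relaxation} is a convex set $K$ with $Q_1\subseteq K\subseteq Q_\alpha$. It is \emph{integral} if it is the convex hull of a set of schedules.

\runin{Tight bounds on the extension complexity} The main theorem of Tiwary, Verdugo and Wiese~\cite{TVW} gives instances with $O(n)$ jobs, $O(n)$ machines and $\opt=2$ for which $\xc(P(J,M))\ge2^{\Omega(n/\log n)}$. They also prove the upper bound $2^{O(n)}m$. We show that the right exponent for $\opt\le T$ is $\Theta(\min\{n,m\log T\})$, and that semidefinite formulations do no better (Theorem~\ref{thm:main}). In particular it is $\Theta(n)$ for processing times in $\{1,2\}$, and also for two machines.

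\runin{Approximate schedules} For every $0<\epsilon<1/2$, the smallest $(1+\epsilon)$-relaxation has worst-case size $2^{\Theta(\min\{n,\,m\log(1/\epsilon)\})}$, up to a factor $nm$ (Theorem~\ref{thm:apx}).

\runin{Approximate schedules: Integral formulations} The lower bound of~\cite{TVW} extends to integral $\alpha$-relaxations with $\alpha<3/2$, and the same paper constructs an integral $O(\log n)$-relaxation of polynomial size. We prove that, for every fixed value $T$ of the optimum, this construction has exactly the best possible ratio $\alpha_T$. Any smaller ratio forces size $2^{\Omega(n)}$ (Theorem~\ref{thm:int}). This is our main technical result. It separates integral from fractional relaxations, because~\eqref{eq:lp} with $\tau=\opt$ is a $2$-relaxation~\cite{ST}.

\medskip
Two questions remain open. We do not determine the size of fractional $\alpha$-relaxations for $3/2\le\alpha<2$. Also, we have no estimate for how the constant in Theorem~\ref{thm:int} depends on $T$. So we show that polynomial size requires an unbounded ratio, but not that it requires ratio $\Omega(\log n)$.

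\subsection{Related work}

\noindent{\it Lower bounds.} Exponential lower bounds are known for the cut polytope~\cite{FMPTW} and the matching polytope~\cite{Rot}. G\"o\"os, Jain and Watson~\cite{GJW} proved the bound $2^{\Omega(n/\log n)}$ for stable set polytopes of bounded-degree graphs, and deduced it for knapsack polytopes. Their theorem is the source of the logarithm in~\cite{TVW}.

\runin{Semidefinite formulations} Lee, Raghavendra and Steurer~\cite{LRS} showed how to transfer lower bounds on sum-of-squares degree to arbitrary semidefinite formulations. Recently OpenAI~\cite{OAI} proved an exponential semidefinite lower bound for matching, and Kothari and Lin~\cite{KL} proved exponential lower bounds for constraint satisfaction problems. The proof in~\cite{OAI} uses only matchings of a bounded-degree graph, so with standard reductions it already removes the logarithm from~\cite{TVW}. We do not claim that step as new, and Theorem~\ref{thm:stab} below is a variant of these results. We include a short proof of the robust form that we need. It tracks the Frobenius norm of a weighted Gram matrix one coordinate at a time, as~\cite{OAI} does, but uses matrix square roots in place of their orthogonal splitting. Our contribution lies in Theorems~\ref{thm:main}, \ref{thm:apx} and~\ref{thm:int}.

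\section{Extension complexity: Tight bounds}

\begin{theorem}\label{thm:main}
There are constants $c,k_0>0$ such that the following holds for all integers $n,m,T\ge2$, where $k=\min\{n,m\log T\}$.
\begin{enumerate}
\item[(i)] If $k\ge k_0$, some instance with at most $n$ jobs, $m$ machines and $\opt\le T$ satisfies $\sxc(P(J,M))\ge\sxc(Q_1)\ge2^{ck}$.
\item[(ii)] Every instance with at most $n$ jobs, $m$ machines and $\opt\le T$ satisfies $\xc(Q_1)\le\xc(P(J,M))\le2^{O(k)}m$.
\end{enumerate}
\end{theorem}

All our lower bounds start from the next theorem. We write $\mathrm{STAB}(G)$ for the stable set polytope of $G$, and $u(W)=\sum_{v\in W}u_v$.

\begin{theorem}\label{thm:stab}
There are constants $\delta>0$ and $D$ such that for every large $N$ there are a graph $G=(V,E)$ with $|V|\le DN$ and all degrees in $[2,D]$, a family of stable sets $I_a$, and a family of sets $W_y\subseteq V$, with the following properties.
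\begin{enumerate}
\item[(a)] $|I\cap W_y|\le(2-\delta)N$ for every stable set $I$ and every $y$.
\item[(b)] If a polytope $Q\subseteq\mathbb R^V$ contains the incidence vector of $I_a$ for at least half of the indices $a$, and $u(W_y)\le2N-1$ for all $u\in Q$ and all $y$, then $\sxc(Q)\ge2^N$.
\end{enumerate}
In particular, $\sxc(\mathrm{STAB}(G))\ge2^N$.
\end{theorem}

\subsection{Stable sets in graphs of bounded degree}

We use the factorization theorem~\cite{GPT,FMPTW}. If $u_a$ are points of a polytope $Q$ and $\ell_y$ are affine functions that are nonnegative on $Q$, then $\ell_y(u_a)=\tr(F_aH_y)$ for PSD matrices $F_a,H_y$ of order $\sxc(Q)+1$.

For an \emph{address} $a\in[b]^N$ and \emph{tables} $y\in(\{\pm1\}^b)^N$, let $y[a]=(y_1(a_1),\dots,y_N(a_N))$. Put $\chi_S(z)=\prod_{i\in S}z_i$. Norms of matrices are Frobenius norms.

\begin{lemma}\label{lem:lift}
Let $f:\{\pm1\}^N\to[0,\Delta]$, and let $\mathcal A$ contain at least half of all addresses. Suppose that $f(y[a])=\tr(F_aH_y)$ for all $a\in\mathcal A$ and all $y$, with PSD matrices of order $r$. Then there are vectors $v_S$, $S\subseteq[N]$, such that
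\[
f(z)=\Big\|\sum_S\chi_S(z)v_S\Big\|^2\qquad\text{and}\qquad\sum_Sb^{|S|/2}\|v_S\|^2\le2^{N+1}r\Delta .
\]
\end{lemma}

\begin{proof}
We first normalize the factors (cf.~\cite{BDP}). Restrict to the span of the ranges of the $H_y$. Choose a convex combination $\bar H$ of the $H_y$ with maximum determinant, and change basis so that $\bar H=I$. Differentiating $\log\det((1-t)I+tH_y)$ at $t=0$ gives $\tr H_y\le r$. Also $\tr F_a=\tr(F_a\bar H)\le\Delta$ for $a\in\mathcal A$. Hence $\|H_y\|\le r$ and $\|F_a\|\le\Delta$.

Let $a\in[b]^N$ and $y$ be independent and uniform, and put $\theta=b^{1/4}$. Let $w_0=I_r$, and obtain $w_k(z)$ by stacking $w_{k-1}(z)$ on top of $\theta^{-1}z_kw_{k-1}(z)$. The blocks of $w_k(z)$ are thus $\theta^{-|S|}\chi_S(z)I_r$ for $S\subseteq[k]$. We construct PSD matrices $\Gamma_k$, depending only on $a_1,\dots,a_k$ and $y_{>k}$, such that
\begin{equation}\label{eq:inv}
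\E_y\big[H_y\mid y_i(a_i)=z_i\ (i\le k),\ y_{>k}\big]=w_k(z)^{\mathsf T}\Gamma_kw_k(z),\qquad \E\|\Gamma_k\|^2\le2^kr^2 .
\end{equation}
Start with $\Gamma_0=H_y$. For step $k$, fix $a_{<k}$ and $y_{>k}$, and put $A=\E_{y_k}\Gamma_{k-1}$ and $A_t=\E_{y_k}[y_k(t)\Gamma_{k-1}]$. Let $t=a_k$. The conditional expectations of $\Gamma_{k-1}$ given $y_k(t)=\pm1$ are $A\pm A_t$, so these matrices are PSD. Write their PSD square roots as $B_0\pm B_1$. Then
\[
B_0^2+B_1^2=A,\qquad B_0B_1+B_1B_0=A_t .
\]
Put $U=[B_0,\ \theta B_1]$ and $\Gamma_k=U^{\mathsf T}U$. Since $Uw_k=(B_0+z_kB_1)w_{k-1}$, the identity in~\eqref{eq:inv} holds.

To bound the norm we use the Powers--St{\o}rmer argument~\cite{PS}. Let $e$ be a unit eigenvector of $B_1$ with eigenvalue $\mu$. As $B_0\pm B_1$ are PSD, we have $e^{\mathsf T}B_0e\ge|\mu|$, and so $|e^{\mathsf T}A_te|\ge2\mu^2$. Squaring and summing over an orthonormal eigenbasis gives $\|B_1^2\|\le\|A_t\|/2$. Therefore
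\[
\|\Gamma_k\|^2=\|UU^{\mathsf T}\|^2=\|A+(\theta^2-1)B_1^2\|^2\le2\|A\|^2+\tfrac b2\|A_t\|^2 .
\]
Bessel's inequality gives $\|A\|^2+\sum_t\|A_t\|^2\le\E_{y_k}\|\Gamma_{k-1}\|^2$. Averaging over $t\in[b]$ completes the step.

Fix $a\in\mathcal A$ with $\|\Gamma_N\|^2\le2^{N+1}r^2$. By~\eqref{eq:inv}, $f(z)=\|\Gamma_N^{1/2}w_N(z)F_a^{1/2}\|^2$. Let $C_S$ be the column blocks of $\Gamma_N^{1/2}$ and put $v_S=\theta^{-|S|}C_SF_a^{1/2}$. The matrices $C_S^{\mathsf T}C_S$ are the diagonal blocks of $\Gamma_N$, so
\[
\sum_S\theta^{2|S|}\|v_S\|^2=\sum_S\tr(F_aC_S^{\mathsf T}C_S)\le\|F_a\|\,2^{N/2}\|\Gamma_N\|\le2^{N+1}r\Delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Random biregular bipartite graphs give the following standard expanders~\cite{SS}. For a constant $\delta>0$ and every large $N$, there are sets $S_1,\dots,S_{2N}\subseteq[N]$ of bounded size, with each element in a bounded number of them, such that $|\partial U|\ge|U|$ whenever $U\subseteq[2N]$ and $|U|\le\delta N$. Here $\partial U$ is the symmetric difference of the sets $S_c$, $c\in U$.

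Consider the equations $\chi_{S_c}(z)=s_c$ with signs $s_c\in\{\pm1\}$. The left sides take at most $2^N$ of the $2^{2N}$ sign vectors. After decreasing $\delta$, we can therefore choose the signs so that every $z$ violates at least $\delta N$ equations. Let $f(z)\in[0,2N]$ be the number of violated equations minus one. Fix an integer $b\ge3$ with $b^{\delta/40}\ge16$.

We build the graph as in~\cite{GJW}. Its vertices are the pairs $(c,a')$ with $a'\in[b]^{S_c}$, and two vertices are adjacent if they disagree on a common coordinate. The size and degree bounds hold for a suitable $D$. Put
\[
I_a=\{(c,a|_{S_c}):c\in[2N]\},\qquad W_y=\Big\{(c,a'):\prod_{i\in S_c}y_i(a'_i)=s_c\Big\}.
\]
Every stable set is contained in some $I_a$, and $|I_a\cap W_y|=2N-1-f(y[a])$. This proves~(a). Under the hypothesis of~(b), Lemma~\ref{lem:lift} applies to $f$ with $r=\sxc(Q)+1$ and $\Delta=2N$.

Next we use the functional of Grigoriev and Schoenebeck~\cite{Gri,Sch}. Write $s(U)=\prod_{c\in U}s_c$. Define a linear functional $\mathcal L$ by $\mathcal L(\chi_S)=s(U)$ if $S=\partial U$ for some $U$ with $|U|\le\delta N/2$, and $\mathcal L(\chi_S)=0$ otherwise. By expansion such a $U$ is unique. We have $\mathcal L(f)=-1$.

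Let $d=\delta N/10$. For sets of size at most $d$, write $S\sim S'$ if $S\triangle S'=\partial U$ with $|U|\le\delta N/2$. Expansion then gives $|U|\le\delta N/5$, so $\sim$ is an equivalence relation. Fix a representative of each class, and let $U_S$ relate $S$ to its representative. Then $\mathcal L(\chi_S\chi_{S'})$ equals $s(U_S)s(U_{S'})$ if $S\sim S'$, and equals $0$ otherwise. Hence $\mathcal L(\|\sum_{|S|\le d}\chi_Sv_S\|^2)\ge0$. Since $|\mathcal L(\chi_S)|\le1$ for all $S$, Lemma~\ref{lem:lift} and Cauchy--Schwarz give
\[
1=-\mathcal L(f)\le2\Big(\sum_{|S|>d}\|v_S\|\Big)\Big(\sum_S\|v_S\|\Big)\le2\cdot2^Nb^{-d/4}\cdot2^{N+2}rN\le 8Nr\,2^{-2N}.
\]
Thus $r>2^N+1$ for large $N$.
\end{proof}

\subsection{Reduction to scheduling}

As observed in~\cite{TVW}, forbidding some job--machine pairs defines a face of $Q_1$. We give two reductions from a graph $G$ as in Theorem~\ref{thm:stab}.

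\runin{Small makespan} The first is in the style of~\cite{LST,EKS}. We state it abstractly because we need it again in Section~\ref{sec:int}. The \emph{network} of $G$ consists of \emph{stations} and \emph{tokens}, and each token has two stations. Number the edges at each vertex $v$ by $t\in\mathbb Z/\deg(v)\mathbb Z$. For each $v$ and $t$ introduce
\begin{itemize}
\item two stations $A_{v,t}$ and $B_{v,t}$ that belong to $v$,
\item a \emph{long} token $\ell_{v,t}$ with stations $A_{v,t}$ and $B_{v,t}$,
\item a \emph{short} token with stations $B_{v,t}$ and $A_{v,t+1}$.
\end{itemize}
For each edge $uv$, numbered $t$ at $u$ and $t'$ at $v$, add a short token with stations $A_{u,t}$ and $A_{v,t'}$. There are $4|E|$ stations and $5|E|$ tokens. Each station has one long token and at most two short tokens.

A \emph{partial assignment} puts some of the tokens on one of their stations. It \emph{selects} the vertices $v$ for which $\ell_{v,0}$ is on $A_{v,0}$. A station is \emph{mixed} if it holds both a long and a short token.

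\begin{lemma}\label{lem:net}
Every stable set is selected by an assignment of all tokens in which no station is mixed or empty. Conversely, if a partial assignment has $j_1$ unassigned tokens and $j_2$ mixed stations, then the selected set becomes stable after removing at most $2j_1+j_2$ vertices.
\end{lemma}

\begin{proof}
Let $I$ be stable. For $v\in I$ put the long tokens of $v$ on the stations $A_{v,t}$ and its short tokens on the stations $B_{v,t}$. For $v\notin I$ do the opposite. Put each edge token on the station of an endpoint outside $I$.

For the converse, remove every vertex with a station that is mixed or has an unassigned token. Let $v$ be a remaining vertex. If $\ell_{v,t}$ is on $B_{v,t}$, then a short token is on $A_{v,t+1}$, so $\ell_{v,t+1}$ is on $B_{v,t+1}$. Hence if $v$ is selected, every $A_{v,t}$ holds its long token. Two such vertices cannot be adjacent, since their edge token would create a mixed station.
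\end{proof}

\runin{Large makespan} The second reduction stores many constraints in the digits of one load.

\begin{lemma}\label{lem:digits}
Let $\ell\ge1$, $m\ge2$ and $|V|\le\ell\cdot\max\{1,\lfloor(m-1)/2\rfloor\}$. There is an instance with $m$ machines, at most $(D+3)|V|$ jobs and $\opt=T^*:=2\cdot9^{D\ell}$, such that a face of $Q_1$ projects onto $\mathrm{STAB}(G)$.
\end{lemma}

\begin{proof}
Partition $V$ into at most $\max\{1,\lfloor(m-1)/2\rfloor\}$ nonempty groups $V_g$ of size at most $\ell$. Reserve two machines $g,g'$ for each group. At most $D\ell$ edges touch a group. So we can greedily choose colors $\kappa(e)\in\{0,\dots,2D\ell-1\}$ such that edges touching a common group get different colors. The jobs are the following.
\begin{itemize}
\item For each edge $e$, a job with $p_e=3^{\kappa(e)}$, allowed on $g$ and $g'$ for the groups that $e$ touches.
\item For each $v\in V_g$, a job with $p_v=\sum_{e\ni v}p_e$, allowed on $g$ and $g'$.
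\item For each group, a job of size $T^*-\sum_{v\in V_g}p_v$, allowed only on $g$. Note that $\sum_{v\in V_g}p_v<T^*/2$.
\item If $m\ge3$, a job of size $T^*$, allowed only on one further machine. If $m=2$, a job of size $T^*-\sum_ep_e$, allowed only on $g'$.
\end{itemize}
The last job ensures $\opt\ge T^*$, since for $m=2$ the total processing time is $2T^*$.

Let $I$ be stable. Put $v\in V_g$ on $g'$ if $v\in I$, and on $g$ otherwise. Put $e$ on $g$ if it has an endpoint in $I\cap V_g$, and on an allowed machine $g'$ if it has no endpoint in $I$. Every machine $g$ has load exactly $T^*$. If $m\ge3$, the load of $g'$ is at most $2\sum_{v\in V_g}p_v\le T^*$, and if $m=2$ it equals $T^*$. Hence $\opt=T^*$.

Consider the face of $Q_1$ on which all jobs use allowed machines and every machine $g$ has load $T^*$. For a vertex $x$ of this face, let $I$ be the set of $v\in V$ whose job is on a primed machine. For each group,
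\[
\sum_{e\text{ touches }V_g}x_{ge}3^{\kappa(e)}=\sum_{e\text{ touches }V_g}|e\cap I\cap V_g|\,3^{\kappa(e)} .
\]
Ternary expansions are unique, so $x_{ge}=|e\cap I\cap V_g|$. Summing over $g$ gives $|e\cap I|\le1$. Thus the coordinates $x_{g'v}$ map the face onto $\mathrm{STAB}(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose that $T<2\cdot9^D$, so that $\min\{n,m\}=\Omega(k)$. Choose $N=\Omega(k)$ such that the network of $G$ has at most $n$ tokens and at most $m$ stations. Regard stations as machines and add idle machines up to $m$. Regard long and short tokens as jobs of size $2$ and $1$. By Lemma~\ref{lem:net}, $\opt=2$, and the face of $Q_1$ on which every token uses one of its stations projects onto $\mathrm{STAB}(G)$.

If $T\ge2\cdot9^D$, let $\ell=\Omega(\log T)$ be the largest integer with $2\cdot9^{D\ell}\le T$. Choose $N=\Omega(k)$ with $DN\le\min\{n/(D+3),\ell m/4\}$ and apply Lemma~\ref{lem:digits}. In both cases $\sxc(Q_1)\ge2^N$ by Theorem~\ref{thm:stab}.
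\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The bound $\xc(P(J,M))\le2^{O(n)}m$ is Theorem~3 of~\cite{TVW}. For the other bound we write a dynamic program as a flow~\cite{MRC}. Order the jobs. The nodes are the load vectors obtained by assigning an initial segment of the jobs, and the sum of such a vector determines the segment. From each node there is an arc for each machine that can receive the next job. The total processing time is at most $mT$, so there are at most $\binom{mT+m}{m}\le(e(T+1))^m$ nodes.

Schedules correspond to paths from the zero vector to a final node. Consider unit flows on these paths, and let $\lambda_u$ be the flow that ends at the final node $u$. Let $x_{ij}$ be the total flow on arcs that assign $j$ to $i$, and require $\tau\ge\sum_u\lambda_u\max_iu_i$. By path decomposition this system projects onto $P(J,M)$. It has $2^{O(m\log T)}$ inequalities.
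\end{proof}

\section{Approximate extended formulations}

\begin{theorem}\label{thm:apx}
Let $n,m\ge2$, $0<\epsilon<1/2$ and $k=\min\{n,m\log(1/\epsilon)\}$. Every instance with at most $n$ jobs and $m$ machines has a $(1+\epsilon)$-relaxation $K$ with $\xc(K)\le2^{O(k)}nm$. If $k$ exceeds an absolute constant, there is such an instance for which every $(1+\epsilon)$-relaxation has $\sxc(K)\ge2^{\Omega(k)}$.
\end{theorem}

We use the rounding theorem of Shmoys and Tardos~\cite{ST}. A fractional assignment of jobs of size at most $q$ is a convex combination of integral assignments in which each machine exceeds its fractional load by at most $q$.

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
For the lower bound apply Theorem~\ref{thm:main} with $T=\lceil1/\epsilon\rceil-1\ge2$. Then $(1+\epsilon)\opt<\opt+1$, so $Q_1$ is the only $(1+\epsilon)$-relaxation.

For the upper bound we can take $K=Q_1$ if $k=n$. Otherwise we separate large and small jobs, as is usual in approximation schemes. Put $T=\opt$ and $\gamma=\epsilon/3$. Call $j$ large if $p_j>\gamma T$, and round each large job down to a multiple of $\gamma^2T$. This loses at most a $\gamma$-fraction of its size. Build the flow formulation above for the rounded large jobs, keeping only load vectors in $[0,T]^m$. For each final node $u$ and each small job $j$ add variables $x^u_{ij}\ge0$ with
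\[
\sum_ix^u_{ij}=\lambda_u,\qquad\sum_{j\text{ small}}p_jx^u_{ij}\le(T-u_i)\lambda_u\quad(i\in M),\qquad x_{ij}=\sum_ux^u_{ij}.
\]
The system has $O(nm)(\gamma^{-2}+1)^m$ inequalities, and its projection $K$ contains all optimal schedules. Decompose the flow into paths and apply the rounding theorem to each $x^u/\lambda_u$ with $\lambda_u>0$. This writes any point of $K$ as a convex combination of schedules whose loads are at most $u_i/(1-\gamma)+(T-u_i)+\gamma T\le(1+\epsilon)T$.
\end{proof}

\section{Integral approximate formulations}\label{sec:int}

Recall that $\alpha_T=\frac1T\sum_{i=1}^T\lfloor T/i\rfloor$. Thus $\alpha_2=3/2$ and $\alpha_T=\ln T+O(1)$.

\begin{theorem}\label{thm:int}
Fix an integer $T\ge2$.
\begin{enumerate}
\item[(i)] Every instance with $\opt=T$ has an integral $\alpha_T$-relaxation of size $O(n^2m)$.
\item[(ii)] There is $c>0$ such that for every large $n$ there is an instance with at most $n$ jobs, at most $n$ machines and $\opt=T$, for which every integral $\alpha$-relaxation $K$ with $\alpha<\alpha_T$ has $\sxc(K)\ge2^{cn}$.
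\end{enumerate}
\end{theorem}

Part~(i) is the formulation in Theorem~4 of~\cite{TVW}. It is a bipartite matching polytope in which the $i$-th slot of a machine accepts one job of size at most $T/i$. It contains all optimal schedules, and integral processing times give loads at most $\sum_i\lfloor T/i\rfloor$.

The idea for part~(ii) is an exchange rule. Suppose that, next to a set $Z$ of jobs, machines can freely take either one long job or two short jobs. Then they can simulate the network of Lemma~\ref{lem:net}, so a small formulation must also allow $Z$ together with a long and a short job. Repeating this rule fills all the slots. The difficulty is that $K$ may allow the new combination only in a few selected schedules. We must make it freely available before we can use the rule again.

\subsection{Construction}

\noindent{\it The instance.} For each $p\in[T]$ take a set $J_p$ of $w$ jobs of size $p$. There are $w$ \emph{main} machines and $Tw$ spare machines, so $\opt=T$. Suppose that~(ii) fails for these instances. Then for infinitely many $w$ there is an integral relaxation $K$ whose vertices have makespan less than $\alpha_TT$, with
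\[
\rho:=\max\{\log\sxc(K),\sqrt w\}=o(w).
\]
From now on all objects depend on $w$, and asymptotic notation refers to $w\to\infty$ along this sequence or a subsequence. Constants may depend on $T$ and on the subsequence.

\runin{Patterns and placements} A \emph{pattern} is a nonempty sequence of positive integers $q_1\ge q_2\ge\cdots$ with $q_i\le T/i$. Its \emph{load} is the sum of its entries. Removing or decreasing an entry, and sorting again, gives a pattern of smaller load if any entry remains. A pattern of load greater than $T$ has two different entries. The pattern $\pi^*=(\lfloor T/i\rfloor)_{i\le T}$ has load $\alpha_TT$.

A \emph{placement} of a pattern consists of a main machine and, for each entry $q_i$, a job in $J_{q_i}$. Jobs may repeat. Let $\lambda$ be the distribution that picks a uniform pattern and then a uniform placement of it. A schedule \emph{realizes} a placement if it puts all its jobs on its machine. A family of placements is \emph{realizable} if one vertex of $K$ realizes all of them.

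For a set $C$ of placements and a tuple $X$ of placements, let $\df_C(X)$ be the least number of entries to delete so that the remaining entries that lie in $C$ are realizable. Changing one entry changes $\df_C$ by at most one. Call $C$ \emph{free} if it contains all placements of patterns of load at most $T$, and there is $s\le w$ with
\[
\rho=o(s)\qquad\text{and}\qquad\E_{X\sim\lambda^s}\,\df_C(X)=o(s).
\]

\begin{lemma}\label{lem:grow}
Let $C$ be free, let $\pi$ be a pattern of load greater than $T$, and let $\B$ be the set of placements of $\pi$ outside $C$. Suppose that $\lambda(\B)=\Omega(1)$, and that the placements outside $C$ of patterns of smaller load have measure $o(1)$. Then there is $C'\subseteq\B$ with $\lambda(C')=\Omega(1)$ such that $C\cup C'$ is free.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:int}(ii)]
The set of placements of patterns of load at most $T$ is free. Indeed, take $s=\lceil\sqrt{\rho w}\rceil$ samples and delete those that share a machine or a job with another sample. Their expected number is $O(s^2/w)=o(s)$. The remaining samples in the set extend to an optimal schedule, by putting every other job alone on a spare machine.

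Take the supremum of $\lim\lambda(C)$ over all subsequences and all free sets along them for which the limit exists. A diagonal argument shows that it is attained, say by $C$. A placement of $\pi^*$ with distinct jobs is not realizable, so $C$ contains only an $o(1)$ fraction of the placements of $\pi^*$. Pass to a subsequence on which, for each pattern, the measure of its placements outside $C$ converges. Among the patterns with a positive limit choose $\pi$ of least load. Its load exceeds $T$, so Lemma~\ref{lem:grow} gives a free set of larger limiting measure along a subsequence. This is a contradiction.
\end{proof}

It remains to prove Lemma~\ref{lem:grow}. We fix $C$, $\pi$ and $\B$ as in its statement.

\subsection{Forcing an exchange}

We first make the failure probability small enough to survive a change of measure.

\begin{lemma}\label{lem:tail}
There are integers $N,k$ and $\epsilon=o(1)$, with $\rho=o(N)$, $N=o(w)$ and $k\to\infty$, such that for all $t\le2kN$ we have $\Pr_{X\sim\lambda^t}[\df_C(X)>\epsilon N]\le2^{-\omega(N)}$.
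\end{lemma}

\begin{proof}
Let $s$ witness that $C$ is free. Put $N=\lceil\sqrt{\rho s}\rceil$ and $\gamma=\frac1s\E\,\df_C+(N/s)^{1/4}=o(1)$. By McDiarmid's inequality~\cite{McD}, a sample from $\lambda^s$ needs at most $\gamma s$ deletions, except with probability $\exp(-2\sqrt{Ns})=2^{-\omega(N)}$.

Put $k=\lfloor\gamma^{-1/4}\rfloor$ and $\epsilon=(\log(1/\gamma))^{-1/2}$, so that $2kN\le s$. Obtain $X$ by selecting $t$ random distinct positions of the sample. With $j=\lceil\epsilon N\rceil$, the probability of selecting at least $j$ deleted positions is at most $\binom tj\gamma^j\le(2ek\gamma/\epsilon)^j\le\gamma^{j/2}=2^{-\omega(N)}$.
\end{proof}

A \emph{row} is a tuple of $k+1$ placements. A set of rows is \emph{consistent} if their first entries, together with those of their other entries that lie in $C$, are realizable. Let $N'=\lfloor\delta N/3\rfloor$, with $\delta$ from Theorem~\ref{thm:stab}.

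\begin{lemma}\label{lem:batch}
Draw $N'$ independent rows from $\lambda^{k+1}$. With probability at least $2^{-O(N)}$, all first entries lie in $\B$ and the rows become consistent after deleting $o(N)$ of them.
\end{lemma}

\begin{proof}
Write $\pi=Z+p+q$, where $p>q$ are two entries and $Z$ is the rest. Let $U$ be the set of choices of a main machine and of jobs for $Z$. Then $\B\subseteq U\times J_p\times J_q$ has density at least a constant $\beta>0$.

Take the network of the graph $G$ from Theorem~\ref{thm:stab} with parameter $N$. An \emph{embedding} $\varphi$ maps stations to $U$, long tokens to $J_p$ and short tokens to $J_q$. A station is \emph{sound} if, together with its long token and any one of its short tokens, it is mapped to a triple in $\B$.

\runin{Step 1: A random embedding} We construct a random embedding whose law has density $2^{O(N)}$ with respect to the uniform one. Its stations always use distinct machines, and with probability at least $3/4$ at most $\delta N/2$ of them are unsound. We use dependent random choice~\cite{FS}, with small constants $\eta,\eta'>0$.

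For $u\in U$ let $H_u=\{(j,j'):(u,j,j')\in\B\}$, a bipartite graph on $J_p\times J_q$. Call a star $(j;j_1,j_2,j_3)\in J_p\times J_q^3$ \emph{poor} if it lies in $H_u$ for less than an $\eta$-fraction of all $u$. Let $d(u)$ be the density of $H_u$, and let $d'(u)$ be the fraction of all stars that are poor and lie in $H_u$. Then $\E d\ge\beta$ and $\E d'\le\eta$, so some $u$ has $d-\beta d'/(2\eta)\ge\beta/2$. Fix $H=H_u$ for this $u$. It has $d\ge\beta/2$ and $d'\le2\eta/\beta$.

Call a pair in $J_p^2$ \emph{thin} if its common neighborhood in $H$ has density less than $\eta'$. The same averaging gives a job of $J_q$ whose neighborhood $J'\subseteq J_p$ has density at least $\beta/4$, and for which at most a $4\eta'/\beta$-fraction of $J_p^2$ consists of thin pairs in $J'\times J'$.

Each short token shares stations with two long tokens, and each long token with three short tokens. Map the long tokens independently and uniformly to $J'$. Map each short token uniformly to the common neighborhood of the jobs of its two long tokens, or uniformly to $J_q$ if that pair is thin. Each long token now has a star. Map the stations one at a time, uniformly among those $u$ that use a new machine and for which $H_u$ contains the star of the station's long token. If the star is poor, drop the second condition.

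Since $N=o(w)$, each of the $O(N)$ choices is uniform on a set of constant density, which gives the density bound. A given short token has a thin pair with probability at most $64\eta'/\beta^3$. A given long token has a poor star contained in $H$ with probability at most $(4/\beta)(\eta')^{-3}(2\eta/\beta)$. A station is sound unless one of these events occurs at its long token or at one of the three adjacent short tokens. Choose $\eta'$ and then $\eta$ so small that the expected number of unsound stations is at most $\delta N/8$, and apply Markov's inequality.

\runin{Step 2: Most stable sets $I_a$ are almost realizable} Independently of $\varphi$, draw $X\sim\lambda^{kN'}$. For each $a$ take the assignment of Lemma~\ref{lem:net} that selects $I_a$. Under $\varphi$, every station and the tokens on it give a placement of $Z+p$, $Z+q$ or $Z+q+q$. Let $Y_a$ be the tuple of these $O(N)$ placements. The three patterns have smaller load than $\pi$.

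For a uniform embedding the entries of $Y_a$ are independent uniform placements of their patterns, and each lies outside $C$ with probability $o(1)$. After enlarging $\epsilon=o(1)$, the probability that more than $\epsilon N$ of them lie outside $C$ is $2^{-\omega(N)}$. For our embedding, this bound and the bound of Lemma~\ref{lem:tail} for $(X,Y_a)$ lose only a factor $2^{O(N)}$. So for each $a$, with probability $1-o(1)$ uniformly in $a$, some vertex of $K$ realizes all but $2\epsilon N$ placements among the entries of $Y_a$ and the entries of $X$ in $C$. Hence, with probability at least $1/2$, this holds for at least half of the indices $a$, and at most $\delta N/2$ stations are unsound. Fix such an outcome $(X,\varphi)$.

\runin{Step 3: Many mixed stations} Let $g(x)$ be the sum of the following terms, all nonnegative on $K$:
\begin{itemize}
\item $1-x_{ij}$ for each entry of $X$ in $C$, with machine $i$, and each of its jobs $j$;
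\item $1-x_{ij}$ for each station, with machine $i$, and each of its jobs $j$ for $Z$;
\item $1-x_{ij}-x_{i'j}$ for each token, with job $j$, whose stations have machines $i\ne i'$.
\end{itemize}
Let $\psi_v(x)=x_{ij}$, where $i$ is the machine of $A_{v,0}$ and $j$ is the job of $\ell_{v,0}$. By Step~2, for a suitable $\epsilon_1=O(\epsilon)$ the polytope
\[
Q=\Big\{u\in[0,1]^V:\ g(x)+\sum_{v\in V}\max\{0,u_v-\psi_v(x)\}\le\epsilon_1N\text{ for some }x\in K\Big\}
\]
contains the incidence vector of $I_a$ for at least half of the indices $a$. Moreover $\sxc(Q)\le\sxc(K)+O(N)<2^N$. By Theorem~\ref{thm:stab}(b) there are $y$ and $x\in K$ with $g(x)\le\epsilon_1N$ and $\sum_{v\in W_y}\psi_v(x)\ge2N-1-\epsilon_1N$. Therefore some vertex $x$ of $K$ satisfies
\[
\sum_{v\in W_y}\psi_v(x)-g(x)/\sqrt{\epsilon_1}\ge2N-o(N).
\]
Since $|V|=O(N)$, this vertex has $g(x)=o(N)$.

Put a token on one of its stations if $x$ puts the job of the token on the machine of that station. This partial assignment has $o(N)$ unassigned tokens and selects at least $2N-o(N)$ vertices of $W_y$. By Lemma~\ref{lem:net} and Theorem~\ref{thm:stab}(a), it has at least $\delta N-o(N)$ mixed stations. At least $N'$ of them are sound and have all their jobs for $Z$ on their machine. We obtain $N'$ pairwise disjoint triples, each consisting of a station, a long token and a short token. Their images lie in $\B$, and $x$ realizes them together with all but $o(N)$ of the entries of $X$ in $C$.

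\runin{Step 4: Changing the measure back} There are only $2^{O(N)}$ sets of such triples. So one fixed set has the property just stated with probability $2^{-O(N)}$. By the density bound, the same is true for a uniform embedding. In that case the images of the triples are independent uniform placements of $\pi$, independent of $X$. Use them as the first entries of the rows, and $X$ as the other entries. As $\lambda$ gives $\pi$ constant probability, the lemma follows.
\end{proof}

\subsection{Enlarging a free set}

The last step turns an event of exponentially small probability into a free set. It uses the conditioning argument known as correlation rounding~\cite{RT}. We write $\mathrm{KL}$ for relative entropy. Marton's inequality~\cite{Mar} states that any law $\mu$ on $s$-tuples can be coupled with a product law $\nu^s$ so that the expected number of differing coordinates is at most $\sqrt{s\,\mathrm{KL}(\mu\|\nu^s)/2}$.

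\begin{proof}[Proof of Lemma~\ref{lem:grow}]
Condition the rows $R_1,\dots,R_{N'}$ on the event of Lemma~\ref{lem:batch}. They remain exchangeable. Let $h_i$ be the expected relative entropy, with respect to $\lambda^{k+1}$, of the law of $R_i$ given $R_1,\dots,R_{i-1}$. The chain rule gives $\sum_ih_i=O(N)$. By exchangeability and convexity the $h_i$ are nondecreasing, so $h_i=O(1)$ for $i\le N'/2$.

Put $s=\lceil\sqrt{\rho N}\rceil$, so that $\rho=o(s)$ and $s=o(N)$. The first $N'/2$ rows contain $\omega(1)$ disjoint blocks of $s$ consecutive rows. One of them, say $R_{i+1},\dots,R_{i+s}$, has $h_{i+s}-h_{i+1}=o(1)$. Given $R_1,\dots,R_i$, let $\mu$ be the law of this block and let $\nu$ be the common law of its rows. Then
\[
\E\,\mathrm{KL}(\nu\|\lambda^{k+1})=h_{i+1}=O(1),\qquad
\E\,\mathrm{KL}(\mu\|\nu^s)=\sum_{j=1}^s(h_{i+j}-h_{i+1})=o(s).
\]
By exchangeability, the block becomes consistent after deleting $o(s)$ rows in expectation. Using Markov's inequality, fix $R_1,\dots,R_i$ so that all three estimates hold conditionally. By Marton's inequality, $s$ \emph{independent} rows from $\nu$ also become consistent after deleting $o(s)$ rows in expectation.

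Let $\nu_0,\dots,\nu_k$ be the marginals of $\nu$. We have $\sum_j\mathrm{KL}(\nu_j\|\lambda)\le\mathrm{KL}(\nu\|\lambda^{k+1})=O(1)$. As $k\to\infty$, Pinsker's inequality gives $j\ge1$ such that $\nu_j$ is within $o(1)$ of $\lambda$ in total variation. The first marginal $\nu_0$ is supported on $\B$. Put
\[
C'=\{\sigma:\nu_0(\sigma)\ge\lambda(\sigma)/2\}\subseteq\B .
\]
Then $\nu_0(C')\ge1/2$, and $\mathrm{KL}(\nu_0\|\lambda)\ge\frac12\ln(1/\lambda(C'))-\ln2$ shows that $\lambda(C')=\Omega(1)$.

From each of the $s$ independent rows extract at most one placement, as follows. With probability $1/2$ look at the first entry $\sigma$, and if $\sigma\in C'$ keep it with probability $\lambda(\sigma)/(2\nu_0(\sigma))$. Otherwise look at the entry with index $j$, and if it lies in $C$ keep it with probability $1/2$. The extracted placements are realizable after $o(s)$ deletions in expectation.

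Up to $o(1)$ in total variation, the outcome for one row has the same law as the following experiment: draw a placement from $\lambda$, mark it with probability $1/4$, and keep it if it is marked and lies in $C\cup C'$. Among $s$ such draws, at least $s/5$ are marked with probability $1-o(1)$, and the marked draws are independent samples from $\lambda$. Hence $\E\,\df_{C\cup C'}(X)=o(s)$ for $X\sim\lambda^{\lfloor s/5\rfloor}$. Thus $C\cup C'$ is free.
\end{proof}

\end{document}
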